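# Lagrangian submanifolds of strict nearly Kähler manifolds: classification above dimension six, Murphy's law in dimension six

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the Lagrangian submanifolds of complete strict nearly Kähler manifolds, up to factors lying in six-manifolds. The other factors are circle bundles over complex Legendrian submanifolds of twistor spaces, real forms of 3-symmetric spaces, and graphs of antiholomorphic isometries. In dimension six we show that moduli spaces of Lagrangians can be arbitrarily singular. Every singularity defined over $\mathbb Z$ occurs, up to homeomorphism and smooth factors, for closed immersed Lagrangians in $SU(3)/T^2$.

## 1. Introduction

An almost Hermitian manifold $(M,g,J)$ is *nearly Kähler* if $(\nabla_XJ)X=0$ for all $X$. It is *strict* if $\nabla_XJ\ne0$ for all $X\neq0$. A half-dimensional immersed submanifold is *Lagrangian* if $\omega=g(J\cdot,\cdot)$ vanishes on it.

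### Known results

Schäfer and Smoczyk [SS] showed that a Lagrangian splits along the Kähler and strict factors of $M$. Extending Ejiri's theorem for $S^6$ [Ej], they proved that Lagrangians in strict six-manifolds and in twistor spaces are minimal. They also described infinitesimal deformations in dimension six. This leaves two basic questions.

*What are the Lagrangians of a general strict nearly Kähler manifold?* Storm [St] and Aslan–Karigiannis–Madnick [AKM] described the submanifolds of twistor spaces that are Lagrangian for both the Kähler and the nearly Kähler structure. Together with [SS], this covers twistor spaces of dimension at least ten. In compact 3-symmetric spaces, Tojo [To] classified the Lagrangians that are assumed to be totally geodesic, and [AR] gives a criterion for minimality in $G\times G$. Little else seems to be known above dimension six; see the survey [An].

*What do their moduli spaces look like?* In dimension six, Lê and Schwachhöfer [LS] proved that they are locally real analytic varieties, and Lotay [Lo] studied deformations of examples in $S^6$. I know of no earlier example in which the moduli space is shown not to be a manifold.

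### New results

A *real form* of $M$ is a component of the fixed set of an antiholomorphic isometric involution. It is a totally geodesic Lagrangian.

Let $\pi:\mathcal Z\to Q^{4m}$ be the nearly Kähler twistor space of a positive quaternionic Kähler manifold. For $m=1$ this means $\mathbb{CP}^3\to S^4$ or $SU(3)/T^2\to\mathbb{CP}^2$. A submanifold $\Sigma\subset\mathcal Z$ is *Legendrian* if it is horizontal and complex of complex dimension $m$. Its *equatorial lift* $e_\Sigma$ replaces each $z\in\Sigma$ by the great circle with pole $z$ in the fibre through $z$. This is a Lagrangian immersion.

**Theorem A.** *Let $M$ be a complete, simply connected, strict nearly Kähler manifold, and let $f:L\to M$ be a Lagrangian immersion with $L$ connected. Then $f$ is minimal. There is a nearly Kähler splitting $M=N_1\times\dots\times N_k$ such that $f$ is locally a product of Lagrangians $L_i\subset N_i$, each of one of the following types.*

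1. *$\dim N_i=6$.*
2. *$N_i$ is a twistor space of dimension at least ten, and $L_i$ is an open part of the equatorial lift of a Legendrian.*
3. *$N_i$ is an irreducible 3-symmetric space, and $L_i$ is an open part of a real form.*
4. *$N_i$ has two irreducible factors, and $L_i$ is the graph of a local antiholomorphic isometry between them.*

*If $L$ is complete and simply connected, the product decomposition and the isometries in (4) are global.*

**Corollary B.** *Suppose that no irreducible factor of $M$ is six-dimensional or a twistor space. Then every germ of a Lagrangian in $M$ extends to a compact, homogeneous, totally geodesic Lagrangian. Up to automorphisms of $M$, there are only finitely many of these.*

This applies, for example, to $G\times G=G^3/G$ for every compact simply connected simple group $G\neq SU(2)$. It shows that Tojo's hypothesis holds automatically. By contrast, Legendrian germs in a twistor space depend on an arbitrary holomorphic function.

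We now turn to type (1). For a Lagrangian immersion $f$ of a closed manifold, let $\mathcal M(f)$ be the germ at $0$ of the set of normal fields $v$ for which $\exp v$ is Lagrangian, with the $C^\infty$ topology.

**Theorem C.** *Let $Q=S^4$ or $\mathbb{CP}^2$, with scalar curvature $24$, and let $\Sigma\subset\mathcal Z$ be a compact embedded Legendrian curve. Suppose that $6$ is not an eigenvalue of the Laplacian of $\Sigma$. Then every Lagrangian near $e_\Sigma$ is an equatorial lift, and $\mathcal M(e_\Sigma)$ is homeomorphic to the germ at $\Sigma$ of the space of Legendrian curves.*

**Theorem D (Murphy's law).** *Let $X\subset\mathbb C^N$ be defined by polynomials with integer coefficients that vanish at $0$. There are integers $a,b\ge0$, a Lagrangian immersion $f$ of a closed 3-manifold into the nearly Kähler manifold $SU(3)/T^2$, and a homeomorphism of germs*
$$\mathcal M(f)\times(\mathbb C^a,0)\;\cong\;(X,0)\times(\mathbb C^b,0).$$
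*In particular, $\mathcal M(f)$ need not be a topological manifold, and infinitesimal Lagrangian deformations can be obstructed.*

Cones over these Lagrangians are coassociative in the $G_2$-cone over $SU(3)/T^2$. Thus moduli spaces of coassociative cones can be arbitrarily singular, although those of compact coassociative submanifolds are smooth [Mc].

Sections 2–4 prove Theorem A. The main idea is to view the second fundamental form as an element of the first prolongation of the stabiliser of the torsion. Sections 5 and 6 prove Theorems C and D.

## 2. Minimality and splitting

The canonical connection is $\bar\nabla=\nabla+\frac12T$, where $T(X,Y)=-J(\nabla_XJ)Y$. We use the following standard facts [N1, N2, SS]. The tensors $g,J,T$ are $\bar\nabla$-parallel, $\tau=g(T(\cdot,\cdot),\cdot)$ is a 3-form, and
$$T(JX,Y)=T(X,JY)=-JT(X,Y),\qquad d\omega(X,Y,Z)=-3\tau(X,Y,JZ).\tag{1}$$
The curvature endomorphisms $\bar R(X,Y)$ annihilate $\tau$. The tensor $\bar R$ has pair symmetry, and
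$$\bar R(JX,JY)=\bar R(X,Y),\qquad \sum_{\rm cyc}\bar R(X,Y)Z=\sum_{\rm cyc}T(T(X,Y),Z).\tag{2}$$

We also use two theorems of Nagy about complete, simply connected, strict $M^{2n}$.

* **(N1)** If the holonomy of $\bar\nabla$ lies in $U(1)\times U(n-1)$, then $M$ is a nearly Kähler twistor space over a positive quaternionic Kähler manifold [N1, Theorem 1.2].
* **(N2)** $M$ is a product of six-manifolds, such twistor spaces, and homogeneous nearly Kähler manifolds [N2, Theorem 1.1]. The homogeneous factors are 3-symmetric spaces with their canonical almost complex structure [N2, Bu], and so satisfy $\bar\nabla\bar R=0$.

Let $L$ be Lagrangian. Since $d\omega|_L=0$, we have $T(TL,TL)\subset TL$. By (1) and strictness, $\tau|_L$ is *nondegenerate*: $\iota_X\tau|_L\ne0$ for $0\ne X\in TL$.

The connections $\nabla$ and $\bar\nabla$ give the same second fundamental form, which we write as $JA_XY$. As in [SS], the tensor $C(X,Y,Z)=g(A_XY,Z)$ is totally symmetric. The normal part of $\bar\nabla T=0$ says that, on $TL$,
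$$\tau(A_XY,Z,W)+\tau(Y,A_XZ,W)+\tau(Y,Z,A_XW)=0.\tag{3}$$

**Lemma 2.1.** *Every Lagrangian in a strict nearly Kähler manifold is minimal.*

*Proof.* Put $X=Y=e_i$ in (3) and sum over an orthonormal basis. The second term becomes $\sum_i\tau(e_i,A_Ze_i,W)$, which vanishes because $A_Z$ is symmetric. The third term vanishes likewise. Nondegeneracy gives $\sum_iA_{e_i}e_i=0$. ∎

Call a subspace $I$ of $E=T_pM$ an *ideal* if $T(E,I)\subset I$. Then $I^\perp$ is an ideal and $T(I,I^\perp)=0$. By strictness $T(E,I)$ spans $I$, so $I$ is $J$-invariant.

Write $E$ as an orthogonal sum of minimal ideals $E_j$. These are the only minimal ideals, because a nonzero ideal $I$ satisfies $0\ne T(I,E_j)\subset I\cap E_j$ for some $j$. The connected holonomy group of $\bar\nabla$ therefore preserves each $E_j$. The resulting distributions are also parallel for $\nabla=\bar\nabla-\frac12T$. By de Rham's theorem, $M=\prod M_j$, where each $M_j$ is *irreducible*: its tangent spaces have no nonzero proper ideals.

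**Lemma 2.2.** *The $M_j$ can be grouped into blocks $N_i$ of one or two factors so that $L$ is locally a product of Lagrangians $L_i\subset N_i$. In a block of two factors, $L_i$ is the graph of a local antiholomorphic isometry. These statements are global if $L$ is complete and simply connected.*

*Proof.* Let $\sigma_p$ be $+1$ on $T_pL$ and $-1$ on $JT_pL$. By (1), it is an antilinear isometry preserving $T$. So it permutes the $E_j$ by an involution, which is independent of $p$ by continuity. Take the orbits as blocks.

Then $TL=\bigoplus_i(TL\cap TN_i)$. The projection of $L$ to $N_i$ has constant rank, with Lagrangian local image $L_i$. By dimension, $L$ is locally open in $\prod L_i$. If $\sigma_p$ exchanges $E_j$ and $E_l$, then $TL_i=\{X+\sigma_pX:X\in E_j\}$. This gives the statement about graphs.

The distributions $TL\cap TN_i$ are parallel on $L$. If $L$ is complete and simply connected, de Rham's theorem splits $L$ and $f$ globally. In a block of two factors, both projections of $L_i$ are then local homotheties from a complete manifold onto a simply connected one, hence diffeomorphisms. ∎

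**Lemma 2.3.** *If $M$ is complete and simply connected with $\bar\nabla\bar R=0$, then every connected totally geodesic Lagrangian lies in a real form.*

*Proof.* Since $TL$ is $\bar\nabla$-parallel along $L$, we have $\bar R(X,Y,Z,JW)=0$ for tangent $X,Y,Z,W$. By pair symmetry and (2), every component of $\bar R$ with an odd number of normal arguments vanishes.

Thus $\sigma_p$ preserves both $\bar R$ and $T$. It extends to an affine automorphism $\sigma$ of $\bar\nabla$ by [KN, Chapter VI, §7]. This map is an antiholomorphic isometric involution, because its differential at $p$ is one. Its fixed component through $p$ is totally geodesic with tangent space $T_pL$, so it contains $L$. ∎

## 3. Nonzero second fundamental form determines the ambient geometry

The *first prolongation* $\mathfrak g^{(1)}$ of a linear Lie algebra $\mathfrak g\subset\mathfrak{gl}(S)$ is the space of symmetric bilinear maps $B:S\times S\to S$ with $B(x,\cdot)\in\mathfrak g$ for all $x$.

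**Theorem** (Cartan, Kobayashi–Nagano; see [FH, Introduction]). *Let $\mathfrak g\subset\mathfrak{gl}(S)$ be a complex Lie algebra acting irreducibly, with $\mathfrak g^{(1)}\neq0$. Then $\mathfrak g$ is $\mathfrak{gl}(S)$, $\mathfrak{sl}(S)$, $\mathfrak{csp}(S)$, $\mathfrak{sp}(S)$, or the complexified isotropy algebra of an irreducible compact Hermitian symmetric space acting on its holomorphic tangent space.*

In particular, if $\mathrm{Id}\notin\mathfrak g$, then $\mathfrak g$ is $\mathfrak{sl}(S)$ or $\mathfrak{sp}(S)$.

**Proposition 3.1.** *Let $M$ be complete, simply connected, strict and irreducible. Suppose that some Lagrangian has nonzero second fundamental form at some point $p$. Then $M$ is six-dimensional or a twistor space.*

*Proof.* Put $V=T_pL$ and $E=T_pM=V\oplus JV$.

**Step 1: an irreducible algebra.** The operators $A_X$ are symmetric, so $V$ is an orthogonal sum of minimal subspaces invariant under all of them. If $X$ and $Y$ lie in different summands, then $A_XY=A_YX$ lies in both and vanishes.

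Choose a summand $V_1$ on which $C\neq0$. The operators $A_X$ with $X\in V_1$ vanish on $V_1^\perp$. They act irreducibly on $V_1$ and have no common kernel there.

We claim that their commutant in $\operatorname{End}V_1$ is $\mathbb R$. It is closed under transposition, and its symmetric elements are scalars. Let $K$ be a skew element. Then $A_XKY=KA_XY$ is symmetric in $X,Y$, so $C(KX,Y,Z)=C(X,KY,Z)$. By total symmetry,
$$C(X,KY,Z)=C(X,Y,KZ).$$
Skewness gives $C(X,KY,Z)=g(KA_XY,Z)=-C(X,Y,KZ)$. Hence $A_XK=0$ for all $X$, and $K=0$.

Let $\mathfrak g$ be the complex Lie algebra generated by these $A_X$. The module $S=V_1\otimes\mathbb C$ is semisimple with commutant $\mathbb C$, hence irreducible. The map $(X,Y)\mapsto A_XY$ is a nonzero element of $\mathfrak g^{(1)}$.

**Step 2: the form of $\tau|_V$.** Let $\mathfrak g$ act by zero on $V_1^\perp$. By (3), it annihilates $\tau|_V$. It therefore annihilates each component
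$$\tau_q\in\Lambda^qV_1^*\otimes\Lambda^{3-q}(V_1^\perp)^*.$$
By nondegeneracy, $\tau_q\ne0$ for some $q\geq1$. Thus $\mathrm{Id}_S\notin\mathfrak g$, so $\mathfrak g=\mathfrak{sl}(S)$ or $\mathfrak{sp}(S)$. Moreover $\mathfrak g$ fixes a nonzero form of degree $1$, $2$ or $3$ on $S$. This leaves two cases.

If $\mathfrak g=\mathfrak{sl}_3$, then $\tau_1=\tau_2=0$. So $V_1\oplus JV_1$ is an ideal, and $\dim M=6$.

Otherwise $\mathfrak g=\mathfrak{sp}(S)$, which includes $\mathfrak{sl}_2$. Then $\tau_1=\tau_3=0$. The invariant 2-form is unique up to scale, so $\tau_2=\Omega\wedge\xi^\flat$ with $\Omega$ symplectic on $V_1$ and $0\ne\xi\in V_1^\perp$. Write $V=V_1\oplus\mathbb R\xi\oplus V_2$ orthogonally, and let
$$E=W\oplus\mathcal V\oplus U$$
be the complex spans of the three summands. By (1) and the skew-symmetry of $\tau$,
$$T(W,W)=\mathcal V,\qquad T(W,U)=0,\qquad T(\mathcal V,\mathcal V)=0,\qquad T(\mathcal V,U)\subset U.\tag{4}$$

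**Step 3: the Bianchi identity.** Let $E_0=\{x\in E:\tau(x,U,U)=0\}$. Let $B$ be a curvature endomorphism of $\bar\nabla$. For $w\in W$ and $u,u'\in U$, (4) gives
$$\tau(Bw,u,u')=-\tau(w,Bu,u')-\tau(w,u,Bu')=0.$$
So $BW\subset E_0$. The Bianchi identity in (2) now yields
$$\bar R(w,w')u\equiv T(T(w,w'),u)\pmod{E_0}.$$
Replacing $(w,w')$ by $(Jw,Jw')$ preserves the left side and changes the sign of the right side. Hence the span $U'$ of $T(\mathcal V,U)$ lies in $E_0$.

Let $U''$ be the orthogonal complement of $U'$ in $U$. Then $\tau(\mathcal V,U,U'')=0$, so $T(\mathcal V,U'')=0$ by (4). Also $T(W,U'')=0$. Finally $T(U',U'')$ is orthogonal to $W$, $\mathcal V$ and $U$, so it vanishes.

Thus $U''$ is a proper ideal, and so $U''=0$. Therefore $U\subset E_0$, and $\tau$ vanishes on the complex hyperplane $\mathcal H=W\oplus U$.

**Step 4: holonomy.** The parallel form $\Psi=\tau-i\tau(J\cdot,\cdot,\cdot)$ is complex trilinear. By Step 3, $\Psi=\zeta\wedge\Omega_0$ with $\ker\zeta=\mathcal H$. By strictness, $\Omega_0$ is nondegenerate on $\mathcal H$.

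If $\dim M>6$, then $\Omega_0|_{\mathcal H}$ has rank at least four. The only complex linear forms $\beta$ with $\beta\wedge\Psi=0$ are then the multiples of $\zeta$. So the holonomy preserves $\mathcal H$, and (N1) applies. ∎

## 4. Twistor spaces and the proof of Theorem A

Scale $Q^{4m}$ to have scalar curvature $8m(m+2)$. Let $P\to Q$ be the $SO(3)$-bundle of admissible triples $(I_1,I_2,I_3)$ with $I_1I_2=I_3$. It carries the forms $\omega_i=g_Q(I_i\cdot,\cdot)$ and connection forms $\alpha_i$. For cyclic $(i,j,k)$, the standard structure equations are
$$d\omega_i=\alpha_k\wedge\omega_j-\alpha_j\wedge\omega_k,\qquad d\alpha_i=-\alpha_j\wedge\alpha_k-2\omega_i.\tag{5}$$

Let $p_i:P\to\mathcal Z$ send a triple to $I_i$. Pulled back by $p_1$, the nearly Kähler structure is
$$g=g_Q+\tfrac14(\alpha_2^2+\alpha_3^2),\qquad \omega=\omega_1-\tfrac14\alpha_2\wedge\alpha_3,\qquad d\omega=\tfrac32(\alpha_3\wedge\omega_2-\alpha_2\wedge\omega_3).\tag{6}$$
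Write $T\mathcal Z=\mathcal H\oplus\mathcal V$ for the horizontal and vertical splitting. Let $\omega_{\mathcal V}=-\frac14\alpha_2\wedge\alpha_3$ be the vertical part of $\omega$.

The map $p_3$ is a principal circle bundle with connection $\alpha_3$. For any map $s:\Sigma\to\mathcal Z$, let $P_s\to\Sigma$ be its pullback, and let $e_s:P_s\to\mathcal Z$ be induced by $p_1$. When $s$ is Legendrian, $e_s$ is the equatorial lift.

The next lemma is essentially contained in [St, AKM]. We include a proof because we need the lift to $P$ that it constructs.

**Lemma 4.1.** *Equatorial lifts of Legendrians are Lagrangian. Conversely, a Lagrangian on which $\omega_{\mathcal V}$ vanishes is locally an equatorial lift.*

*Proof.* If $s$ is Legendrian, then $\alpha_1=\alpha_2=0$ on $P_s$. By (5), $\omega_1=0$ there, so the immersion $e_s$ is Lagrangian.

Conversely, suppose $\omega_{\mathcal V}|_L=0$. Then $TL$ does not project onto $\mathcal V$, so $\mathcal V$ is spanned by a unit tangent vector $\xi$ and the normal vector $J\xi$. Choose $\xi$ locally, and lift $L$ through $p_1$ by requiring $\alpha_2(\xi)=0$ and $\alpha_3(\xi)=2$.

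On the lift $\alpha_2=0$. So (6) gives $\omega_1=0$ and $\alpha_3\wedge\omega_2=0$. Contracting with $\xi$ gives $\omega_2=0$. Hence the $2m$-plane $\mathcal D=TL\cap\mathcal H$, viewed in $TQ$, satisfies $I_1\mathcal D=I_2\mathcal D=\mathcal D^\perp$. It is therefore $I_3$-invariant.

The equation for $d\alpha_2$ gives $\alpha_1=h\alpha_3$ for some function $h$. The equation for $d\alpha_1$ then gives $dh\wedge\alpha_3-2h\omega_3=0$. Restricting to $\mathcal D$ shows that $h=0$. So the lift is tangent to the fibres of $p_3$, and its image under $p_3$ is Legendrian. ∎

**Proof of Theorem A.** By Lemmas 2.1 and 2.2, it remains to treat an irreducible block $N$ of dimension greater than six.

If $N$ is a twistor space, then $TL$ is the sum of a horizontal subspace and a vertical line [SS, Theorem B]. So $\omega_{\mathcal V}|_L=0$, and Lemma 4.1 gives type (2).

Otherwise $L$ is totally geodesic by Proposition 3.1, and $N$ is 3-symmetric by (N2). Lemma 2.3 gives type (3). ∎

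**Proof of Corollary B.** Only types (3) and (4) occur, so every Lagrangian is totally geodesic. By (N2), $M$ is homogeneous and $\bar\nabla\bar R=0$. By Lemma 2.3, every Lagrangian germ lies in a real form.

Let $\Gamma$ be the compact Lie group of isometries preserving $J$ up to sign. Its involutions form finitely many conjugacy classes under the identity component. The fixed set of each has finitely many components.

If an involution $\sigma$ fixes $p$, the evaluation map $\operatorname{Lie}\Gamma\to T_pM$ is surjective and $\sigma$-equivariant. It is therefore surjective on fixed subspaces, so real forms are homogeneous. ∎

## 5. Proof of Theorem C

From now on $m=1$, and $\omega_{\mathcal V}$ need not vanish on a Lagrangian. Legendrian curves can be obstructed, so comparing infinitesimal deformations is not enough. We compare the two deformation problems to all orders.

**Proposition 5.1.** *Under the hypotheses of Theorem C, let $f_t$ be a smooth family of Lagrangian immersions with $f_0=e_\Sigma$. Then $f_t^*\omega_{\mathcal V}$ vanishes to infinite order at $t=0$.*

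*Proof.* Put $u=\alpha_1+i\alpha_2$ and $\Theta=\omega_1+i\omega_2$. The form $\Theta$ is complex symplectic of type $(2,0)$ for $I_3$. By (5),
$$du=-i\alpha_3\wedge u-2\Theta,\qquad d\Theta=-i\alpha_3\wedge\Theta+iu\wedge\omega_3,\qquad d\omega_3=\operatorname{Im}(u\wedge\bar\Theta).\tag{7}$$

Let $s_t:\Sigma\to\mathcal Z$ be any smooth family with $s_0$ the inclusion. For small $t$, after reparametrisation, $f_t=\exp v_t$ for a normal field $v_t$ along $e_{s_t}$ with $v_0=0$. We pull forms back to $P_{s_t}$, and write $O(t^k)$ for $t^k$ times a smooth family. By (6), it suffices to prove the following for every $k\geq1$:

> $(*_k)$ The family $s_t$ can be chosen so that $u$, $\Theta$ and $v_t$ are $O(t^k)$.

The constant family gives $(*_1)$. Assume $(*_k)$, and let $\equiv$ denote equality modulo $O(t^{2k})$.

**Step 1: the equations.** Put $\eta=\alpha_3/2$, so that $d\eta\equiv-\omega_3$. Let $\xi$ generate the circle action on $P_{s_t}$, with $\eta(\xi)=1$. Let $d_H$ be the horizontal part of $d$ for this circle bundle.

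Let $*$ be the Hodge star of $(\pi s_t)^*g_Q$ on horizontal 1-forms, with the orientation given by $\omega_3$. Forms of type $(1,0)$ and $(0,1)$ are its $-i$ and $+i$ eigenforms. Since $\Theta=O(t^k)$, the tangent planes of $\pi s_t$ are $I_3$-invariant up to $O(t^k)$.

Write $\iota_v\omega=a\eta+\gamma$ with $\gamma$ horizontal. The pair $(a,\gamma)$ determines $v$. From (6) and $I_2=I_3I_1$ we obtain
$$a\equiv-\tfrac12\alpha_2(v),\qquad\gamma\equiv\iota_v\omega_1,\qquad *\gamma\equiv\iota_v\omega_2,\qquad \iota_vd\omega\equiv3a\,\omega_3-3\eta\wedge*\gamma.$$
Taylor expansion and Cartan's formula give
$$0=f_t^*\omega\equiv\omega_1+\tfrac12\eta\wedge\alpha_2+d(a\eta+\gamma)+\iota_vd\omega.$$
The horizontal and mixed components of this equation are
$$d_H\gamma+2a\,\omega_3\equiv-\omega_1,\qquad \mathcal L_\xi\gamma-3*\gamma-d_Ha\equiv-\tfrac12\alpha_2.\tag{8}$$

Say that a form has *weight* $n\in\mathbb Z$ if $\mathcal L_\xi$ acts on it by $2in$. The operators in (8) preserve weights. By (7), $u$ and $\Theta$ have weight $-1$, so the right sides of (8) contain only the weights $\pm1$. Write the weight $\pm1$ part of $(a,\gamma)$ as $\operatorname{Re}(a',\gamma')$, where $(a',\gamma')$ has weight $-1$.

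**Step 2: adjusting $s_t$.** Let $Y=O(t^k)$ be a vector field along $s_t$, lifted to a circle-invariant field along $P_{s_t}$. Modulo $O(t^{2k})$, moving $s_t$ by $Y$ subtracts the normal part of $dp_1(Y)$ from $v$. It therefore subtracts
$$\left(\tfrac i2u(Y),\ \iota_Y\Theta\right)$$
from $(a',\gamma')$. It also preserves $(*_k)$.

The map $Y\mapsto(u(Y),(\iota_Y\Theta)^{1,0})$ is pointwise surjective. We may thus arrange that
$$a'\equiv0,\qquad *\gamma'\equiv i\gamma'.\tag{9}$$

**Step 3: weights other than $\pm1$.** Let $(a_n,\gamma_n)$ be the weight $n$ part of the coefficient of $t^k$ in $(a,\gamma)$. For $n\neq\pm1$, it solves the homogeneous version of (8) on $P_{s_0}$. The second equation gives
$$\gamma_n=\frac{(2in+3*)\,d_Ha_n}{9-4n^2}.$$
We have $d_H^2a_n=2in\,a_n\omega_3$ and $d_H{*}d_Ha_n=-(\Delta_Ha_n)\omega_3$, where $\Delta_H\geq0$ is the connection Laplacian. The first equation becomes
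$$\Delta_Ha_n=(6-4n^2)a_n.$$
For $|n|\ge2$, positivity forces $a_n=0$. For $n=0$, the spectral hypothesis does. So $a_n=0$ and $\gamma_n=0$ for all $n\neq\pm1$.

**Step 4: weight $-1$.** By (9), equations (8) become
$$d_H\gamma'\equiv-\Theta,\qquad -5i\gamma'\equiv\tfrac i2u.$$
Thus $u\equiv-10\gamma'$ and $d_Hu\equiv10\Theta$. But (7) says that $d_Hu=-2\Theta$. Hence
$$\Theta\equiv0,\qquad u^{1,0}\equiv0.\tag{10}$$

**Step 5: a Chern number.** This step adapts the classical comparison of area and twistor degree for minimal surfaces (cf. [ES]). The forms $\omega_3$ and $\alpha_1\wedge\alpha_2$ descend through $p_3$. By (7),
$$\frac d{dt}\int_\Sigma s_t^*\omega_3=\operatorname{Im}\int_\Sigma\left(u(\dot s_t)\,\bar\Theta-u\wedge\iota_{\dot s_t}\bar\Theta\right).$$
The first term is $O(t^{2k})$ by (10). So is the second, because $u^{1,0}=O(t^{2k})$, while $u^{0,1}$ and $(\iota_{\dot s_t}\bar\Theta)^{1,0}$ are both $O(t^k)$. Therefore $\int s_t^*\omega_3$ is constant up to $O(t^{2k+1})$.

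The integral of $s_t^*(2\omega_3+\alpha_1\wedge\alpha_2)$ is constant, since this form is minus the curvature of $P_{s_t}$. It follows that
$$\int_\Sigma\tfrac i2\,u\wedge\bar u=\int_\Sigma s_t^*(\alpha_1\wedge\alpha_2)=O(t^{2k+1}).$$
Write $u=t^ku_k+O(t^{k+1})$. By (10), $u_k$ has type $(0,1)$. The coefficient of $t^{2k}$ on the left is therefore a nonzero multiple of $\|u_k\|_{L^2}^2$, and so $u_k=0$.

Now $u$, $\Theta$, $a'$ and $\gamma'$ are all $O(t^{k+1})$. Together with Step 3, this proves $(*_{k+1})$. ∎

**Proof of Theorem C.** Lagrangians are minimal, and $\mathcal Z$ and $e_\Sigma$ are real analytic. The minimal submanifold equation for $\exp v$ is an analytic Fredholm equation for $v\in C^{2,\alpha}$. By Lyapunov–Schmidt reduction, its small solutions lie in a finite-dimensional analytic submanifold $\mathcal N\subset C^{2,\alpha}$ (cf. [LS]). On these solutions the $C^{2,\alpha}$ and $C^\infty$ topologies agree.

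Using a fixed metric on the domain, define analytic functions on $\mathcal N$ by
$$F(v)=\|(\exp v)^*\omega\|_{L^2}^2,\qquad G(v)=\|(\exp v)^*\omega_{\mathcal V}\|_{L^2}^2.$$
Then $\mathcal M(e_\Sigma)=\{F=0\}$.

Suppose $G$ does not vanish on this germ. The curve selection lemma gives an analytic arc $v_t$ in $\{F=0\}$ with $v_0=0$ and $G(v_t)>0$ for $t>0$. By elliptic regularity, $\exp v_t$ is a smooth family. Proposition 5.1 says that the analytic function $G(v_t)$ vanishes to infinite order at $0$, a contradiction.

So $\omega_{\mathcal V}$ vanishes on every nearby Lagrangian. Choose its field $\xi$ close to that of $e_\Sigma$. The lift in Lemma 4.1 is then global and close to the embedding $p_3^{-1}(\Sigma)\subset P$. Its image is compact and tangent to the circle action, hence invariant. The quotient is an embedded Legendrian curve near $\Sigma$. This construction is continuous and inverse to equatorial lifting. ∎

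## 6. Proof of Theorem D

Let $Q=\mathbb{CP}^2$ with the Fubini–Study metric $g_{FS}$ of holomorphic sectional curvature $4$, which has scalar curvature $24$. Its twistor space is the manifold of flags $(x,y)$, where $x$ is a point on a projective line $y$. The twistor projection sends $(x,y)$ to the point of $y$ orthogonal to $x$.

The distribution $\mathcal H$ is the usual contact structure, which is invariant under $PGL_3(\mathbb C)$. On $\mathcal H$, the metric is $x^*g_{FS}+y^*g_{FS}$.

Let $\mathcal S=\mathcal S(d,\delta,\kappa)$ be the space of reduced plane curves of degree $d$ whose singularities are exactly $\delta$ nodes and $\kappa$ ordinary cusps. For $C\in\mathcal S$, let $\Sigma_C\subset\mathcal Z$ be the closure of $\{(x,T_xC):x\text{ smooth}\}$. It is an embedded Legendrian curve, isomorphic to the normalisation of $C$.

**Lemma 6.1.** *The map $C\mapsto\Sigma_C$ is a homeomorphism from $\mathcal S$ onto an open subset of the space of compact embedded Legendrian curves.*

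*Proof.* By the Plücker and genus formulas, all the $\Sigma_C$ have the same Hilbert polynomial. If $C_j\to C$, any limit of $\Sigma_{C_j}$ in the Hilbert scheme contains $\Sigma_C$, and so equals it. Since $\Sigma_C$ is smooth, the convergence is smooth.

Now let $\Sigma'$ be a Legendrian curve near $\Sigma_C$. Its projection to the plane is generically injective, its image has degree $d$, and the $\delta$ transverse double points persist.

Near a point above a cusp, choose affine coordinates $(z_1,z_2)$ and slope $p$, so that the contact form is $dz_2-p\,dz_1$. Both curves are parametrised by $p$. The derivative $dz_1/dp$ has a simple zero on $\Sigma_C$, and hence on $\Sigma'$. This gives an ordinary cusp.

The genus formula leaves no room for further singularities. So $\Sigma'=\Sigma_{C'}$ for some $C'\in\mathcal S$ near $C$. ∎

It remains to arrange the spectral hypothesis.

**Lemma 6.2.** *For each $C\in\mathcal S$ there is $B\in PGL_3(\mathbb C)$ such that $6$ is not an eigenvalue of $\Sigma_{BC}$.*

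*Proof.* Choose generic homogeneous coordinates. We show that $B_t=\operatorname{diag}(1,t,t^2)$ works for all small $t>0$. It suffices to treat each component of $C$. A line gives the sphere of curvature $4$, with eigenvalues $0,8,24,\dots$. So assume that $C$ is irreducible of degree at least two.

Identify $\Sigma_{B_tC}$ with the fixed Riemann surface $\Sigma=\Sigma_C$. Its area form $\mu_t$ is the sum of the pullbacks of the Fubini–Study form under
$$[x_0:tx_1:t^2x_2]\qquad\text{and}\qquad[t^2y_0:ty_1:y_2].$$
By genericity, the zeros of $x_0$ and $y_2$ are simple and mutually distinct, with $x_1\ne0$ at the former and $y_1\neq0$ at the latter. Let $N$ be their total number.

Choose disjoint discs $D_1,\dots,D_N$ around these zeros, of the form $|z|<r$ with $z=x_0/x_1$ or $z=y_2/y_1$. On each disc, one of the two maps is $[z:t:t^2h(z)]$ with $h$ holomorphic, up to the order of coordinates. Fix a smooth area form $\mu_*$ on $\Sigma$. Direct computation gives
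$$\mu_t=(1+O(t^2))\,\nu_t+O(t^2)\mu_*\quad\text{on }D_j,\qquad \nu_t=\frac{t^2\,dA}{(t^2+|z|^2)^2},$$
and $\mu_t=O(t^2)\mu_*$ elsewhere. Here $O$ denotes a uniform bound. The form $\nu_t$ makes $D_j$ a sphere of curvature $4$ with a shrinking cap removed.

Let $0=\lambda_1(t)\le\lambda_2(t)\le\cdots$ be the eigenvalues. The Dirichlet energy is conformally invariant, so it does not depend on $t$.

Take logarithmic cutoffs equal to $1$ on $\{|z|\le t\}\subset D_j$ and to $0$ outside $D_j$. They have disjoint supports, energy $O(1/|\log t|)$, and $L^2(\mu_t)$-norm bounded below. Hence $\lambda_N(t)\to0$.

Next let $\phi$ have energy $1$ and satisfy the $N$ conditions $\int_{D_j}\phi\,\nu_t=0$. The first nonzero Neumann eigenvalue of the sphere with a shrinking cap removed tends to that of the whole sphere, which is $8$. So, uniformly in $\phi$,
$$\sum_j\int_{D_j}\phi^2\nu_t\le\tfrac18+o(1).$$
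In particular, the mean of $\phi$ over $\{|z|\le t\}\subset D_1$ is bounded. By Cauchy–Schwarz in the variable $\log|z|$, its Euclidean mean over $D_1$ is $O(|\log t|^{1/2})$. The Poincaré inequality for $\mu_*$ then gives $\int\phi^2\mu_*=O(|\log t|)$.

Therefore $\int\phi^2\mu_t\le\frac18+o(1)$, and min–max gives $\liminf\lambda_{N+1}(t)\geq8$. For small $t$ we conclude that $\lambda_N(t)<6<\lambda_{N+1}(t)$. ∎

**Proof of Theorem D.** Vakil [Va, Main Theorem, M5b] proved that, in characteristic zero, every singularity type of finite type over $\mathbb Z$ occurs on some $\mathcal S(d,\delta,\kappa)$. Here singularity types are taken up to smooth morphisms. Passing to complex points, we obtain $C\in\mathcal S$ and $a,b\geq 0$ with
$$(\mathcal S,C)\times(\mathbb C^a,0)\cong(X,0)\times(\mathbb C^b,0).$$

Projective transformations preserve $\mathcal S$. By Lemma 6.2, we may therefore assume that $6$ is not an eigenvalue of $\Sigma_C$. Put $f=e_{\Sigma_C}$. Theorem C and Lemma 6.1 give $\mathcal M(f)\cong(\mathcal S,C)$, which proves the first assertion.

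For $X=\{z_1z_2=0\}$, the germ of $X\times\mathbb C^b$ is not a topological manifold, so neither is $\mathcal M(f)$.

Finally, we show that this $f$ has an obstructed infinitesimal deformation. Cut down the analytic manifold $\mathcal N\supset\mathcal M(f)$ of Section 5 by finitely many linear conditions on $(\exp v)^*\omega$ with independent differentials at $0$. In this way we arrange that $T_0\mathcal N$ consists of infinitesimal Lagrangian deformations.

Suppose each of these were tangent to a smooth path in $\mathcal M(f)$. Then the lowest-order term of any analytic function on $\mathcal N$ vanishing on $\mathcal M(f)$ would vanish identically. This would force $\mathcal M(f)=\mathcal N$, a contradiction. ∎
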